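\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\As}{\mathcal{A}_s}
\newcommand{\dd}{\mathrm{d}}

\title{Sharp limits on the tensor-to-scalar ratio\\ in Palatini--$\alpha(\phi)R^2$ inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higgs-like inflation in the Palatini formulation predicts an unobservable tensor-to-scalar ratio $r$, which a constant $R^2$ coefficient lowers further. It has been suggested that a logarithmic field dependence of this coefficient may raise $r$. We determine how far $r$ can be raised by an arbitrary coefficient $\alpha(\phi)\geq0$, keeping the quartic kinetic terms exactly. For the potential $\lambda\phi^4/4!$ and the coupling $\xi\phi^2R$, an inflationary history is an exact solution for some such coefficient if and only if $(3-\epsilon)H^2<\lambda/(24\xi^2)$ throughout. We obtain a sharp ceiling on $r$, and a sharp bound in terms of the field range that depends on neither $\xi$ nor $\alpha$. In slow roll, a single logarithm of either sign gives $\lambda r<5.3\times10^{-11}$ for an acceptable spectral index. A resummed logarithm gives $n_s\simeq0.973$ and $r$ between $10^{-4}$ and $10^{-2}$ with a self-coupling of Standard Model size. It uses an exponentially large range of the Jordan-frame field, as the second bound requires.
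\end{abstract}

\section{Introduction}

Cosmological inflation~\cite{Starobinsky,Guth,Linde} explains the flatness and homogeneity of the universe, as well as the primordial fluctuations seen in the cosmic microwave background (CMB)~\cite{Mukhanov}. It also produces gravitational waves, whose strength is measured by the tensor-to-scalar ratio $r$. The combination of Planck, ACT, SPT and BICEP/Keck gives $r<0.034$ and a spectral index $n_s=0.9682\pm0.0032$, which moves to $n_s=0.9728\pm0.0029$ when DESI data are added~\cite{Balkenhol}. The next experiments aim at a sensitivity of $10^{-3}$ in $r$. This is the order of magnitude predicted by the Starobinsky model~\cite{Starobinsky} and by Higgs inflation~\cite{Bezrukov} in the metric formulation of gravity.

The predictions change in the Palatini formulation, where the connection is independent of the metric (see~\cite{Review} for a review). Higgs inflation then gives $r\sim10^{-12}$~\cite{Bauer,NMDC}. An $R^2$ term adds no scalar degree of freedom, and for a constant positive coefficient it lowers $r$ while leaving the scalar spectrum unchanged at leading order~\cite{Enckell,Antoniadis}. It also generates a quartic kinetic term, whose role for constant coefficient was studied in~\cite{GL,TT,Lahanas}. Field-dependent coefficients were considered in~\cite{Das} and by Lykkas and Tamvakis~\cite{LT}, whose work is our starting point. They took $\alpha=\alpha_0+\beta_0\ln(\phi^2/\mu^2)$ with $\beta_0>0$, neglected the quartic kinetic term in the predictions, and concluded that the logarithm lowers $n_s$ and may enhance $r$, up to about $10^{-4}$.

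Other ways of changing these predictions are known. A derivative coupling to the Einstein tensor yields observable $r$ with a large self-coupling~\cite{NMDC}, and couplings to torsion and nonmetricity also widen the range of $r$~\cite{Rasanen,Langvik,Shaposhnikov,Andrei}. The running of the self-coupling has been used to raise $n_s$~\cite{GKRR} and to produce a critical point~\cite{Critical,Geller}. Reconstruction methods for Palatini scalar-tensor models were developed in~\cite{KKS}. To our knowledge, the range of predictions that the coefficient $\alpha(\phi)$ can produce by itself has not been determined.

In this article we determine it. The main observation is that $\alpha$ can be eliminated from the Friedmann equations. This gives a necessary and sufficient condition for an expansion history to be realised, a construction of the coefficient that realises it, and two sharp bounds on $r$. The results on the background are exact, and only their translation into observables uses the leading-order spectra. We then show that the logarithm of~\cite{LT} falls far short of the ceiling on $r$, whereas a resummed logarithm comes close to it.

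The article is arranged as follows. Section~\ref{s2} contains the Einstein-frame equations. In section~\ref{s3} we characterise the admissible histories and derive the bounds. In section~\ref{s4} we bound the error of the slow-roll approximation and apply it to the single and the resummed logarithm. The end of inflation and reheating are treated in section~\ref{s5}, and we conclude in section~\ref{s6}.

\section{General Palatini framework}\label{s2}

With the reduced Planck mass set to one, the action of~\cite{LT} reads
\begin{equation}\label{action}
\mathcal S=\int\!\dd^4x\sqrt{-g}\left\{\frac12A(\phi)R+\frac14\alpha(\phi)R^2-\frac12(\nabla\phi)^2-V(\phi)\right\},
\end{equation}
where $R=g^{\mu\nu}R_{\mu\nu}(\Gamma)$ and $A>0$. We replace $\frac14\alpha R^2$ by $\frac12\alpha\chi R-\frac14\alpha\chi^2$, with $\chi$ auxiliary, and pass to the metric $\bar g_{\mu\nu}=(A+\alpha\chi)g_{\mu\nu}$. The connection is then the Levi-Civita connection of $\bar g$ on shell. In terms of
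\begin{equation}
\dd\varphi=\frac{\dd\phi}{\sqrt A},\qquad \bar U=\frac V{A^2},\qquad X=-\frac12(\bar\nabla\varphi)^2,\qquad \omega=\frac A{A+\alpha\chi},
\end{equation}
the Lagrangian is $\frac12\bar R+P$, with
\begin{equation}\label{Paux}
P=\omega X-\omega^2\bar U-\frac{(1-\omega)^2}{4\alpha}\,.
\end{equation}
Eliminating $\omega$ gives
\begin{equation}\label{P}
\omega=\frac{1+2\alpha X}{D}=P_X,\qquad P=\frac{X+\alpha X^2-\bar U}{D},\qquad D\equiv1+4\alpha\bar U\,.
\end{equation}
This is the Einstein-frame theory of~\cite{LT}, with potential $U=\bar U/D$, and it is regular at $\alpha=0$. From now on $\alpha\geq0$ unless stated otherwise, and a prime denotes $\dd/\dd\varphi$.

On an expanding flat FRW background the energy density is $\rho=(X+3\alpha X^2+\bar U)/D$. With $\epsilon=-\dot H/H^2$, the Einstein equations are
\begin{equation}\label{Friedmann}
3H^2=\rho,\qquad 2\epsilon H^2=\rho+P=\omega\dot\varphi^2\,.
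\end{equation}
Their trace is $\bar R=6(2-\epsilon)H^2=\rho-3P=(4\bar U-\dot\varphi^2)/D$. Combining it with eq.~\eqref{P} we find
\begin{equation}\label{two}
\omega=1-\alpha\bar R,\qquad 4\omega\bar U=\bar R+\dot\varphi^2\,.
\end{equation}
Since eq.~\eqref{Paux} is stationary in $\omega$, the scalar field equation is
\begin{equation}\label{KG}
a^{-3}\frac{\dd}{\dd t}\left(a^3\omega\dot\varphi\right)=P_\varphi=-\omega^2\bar U'+\frac14\alpha'\bar R^2\,.
\end{equation}
It follows from eq.~\eqref{Friedmann} wherever $\dot\varphi\neq0$.

Let $N$ be the number of $e$-folds remaining until the end of inflation, and let $v=|\dd\varphi/\dd N|$, so that $2\epsilon=\omega v^2$. The size of the quartic kinetic term is measured by
\begin{equation}\label{z}
z\equiv\alpha\dot\varphi^2=\frac{v^2-2\epsilon}{6(2-\epsilon)},\qquad c_s^2=\frac{P_X}{P_X+2XP_{XX}}=\frac{1+z}{1+3z}\,,
\end{equation}
where we used eq.~\eqref{two}. Thus $P_X>0$ and $\frac13<c_s^2\leq1$, and there is no ghost or gradient instability, however large $\alpha$ is. Moreover $\rho-U$ lies between $\frac12(\rho+P)$ and $\frac34(\rho+P)$, so for $\epsilon\leq1$
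\begin{equation}\label{rhoU}
\frac U{1-\epsilon/3}\leq3H^2\leq\frac U{1-\epsilon/2}\,.
\end{equation}
At leading order in the slow variation of $H$, $\epsilon$ and $c_s$, the observables are~\cite{GM}
\begin{equation}\label{obs}
\As=\frac{H^2}{8\pi^2\epsilon c_s},\qquad r=16\epsilon c_s,\qquad 1-n_s=\frac{\dd\ln\As}{\dd N}\,.
\end{equation}
They are evaluated when the pivot scale crosses the horizon, which we mark by a star. The subscript $f$ marks the end of inflation. We use $\As=2.1\times10^{-9}$.

Our application is the model
\begin{equation}\label{model}
A=1+\xi\phi^2,\qquad V=\frac\lambda{4!}\phi^4,\qquad \bar U=U_\infty\tanh^4(\sqrt\xi\,\varphi),\qquad U_\infty=\frac{\lambda}{24\xi^2}\,,
\end{equation}
with $\lambda>0$ and, unless stated otherwise, $\xi>0$. In the usual normalisation $V=\lambda_H\phi^4/4$ one has $\lambda_H=\lambda/6$.

\section{Exact inflationary solutions}\label{s3}

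\subsection{Admissible expansion histories}

The second relation in eq.~\eqref{two} does not contain $\alpha$. Substituting $\dot\varphi^2=2\epsilon H^2/\omega$ in it, we obtain
\begin{equation}\label{master}
\bar U=H^2\left[\frac{3(2-\epsilon)}{2\omega}+\frac{\epsilon}{2\omega^2}\right].
\end{equation}
For $0\leq\epsilon<2$ the bracket decreases with $\omega>0$ and equals $3-\epsilon$ at $\omega=1$. Also $\bar R>0$, so $\alpha\geq0$ is equivalent to $\omega\leq1$. Therefore
\begin{equation}\label{iff}
\alpha\geq0\quad\Longleftrightarrow\quad\bar U\geq(3-\epsilon)H^2\,.
\end{equation}
When this holds, multiplying eq.~\eqref{master} by $\omega$ gives the further inequality
\begin{equation}\label{omegalow}
\omega\,\bar U\geq(3-\epsilon)H^2\,.
\end{equation}

The argument can be reversed. By a \emph{history} we mean a smooth function $H(N)>0$ on an interval $[0,N_1]$, with $0<\epsilon=\dd\ln H/\dd N\leq1$. Given a history and a function $\bar U>0$, let $\omega(\varphi,N)$ be the positive root of eq.~\eqref{master},
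\begin{equation}
\omega=\frac{H^2}{4\bar U}\left[3(2-\epsilon)+\sqrt{9(2-\epsilon)^2+8\epsilon\bar U/H^2}\,\right],
\end{equation}
and define $\varphi(N)$ and $\alpha$ by
\begin{equation}\label{recon}
\frac{\dd\varphi}{\dd N}=\sqrt{\frac{2\epsilon}{\omega}},\qquad\varphi(0)=\varphi_f,\qquad\alpha=\frac{1-\omega}{6(2-\epsilon)H^2}\,.
\end{equation}
Since $\dd\varphi/\dd N>0$, this defines $\alpha$ as a smooth function of the field on the interval traversed.

We check that the history solves the theory with this coefficient. Set $\bar R=6(2-\epsilon)H^2$. Both relations in eq.~\eqref{two} hold by construction. Eliminating $\omega$ between them gives $\bar R=(4\bar U-\dot\varphi^2)/D$, which is $\rho-3P$. Then $\omega=1-\alpha\bar R=(1+\alpha\dot\varphi^2)/D=P_X$, so that $\rho+P=\omega\dot\varphi^2=2\epsilon H^2$. Finally,
\begin{equation}
4\rho=(\rho-3P)+3(\rho+P)=6(2-\epsilon)H^2+6\epsilon H^2=12H^2\,.
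\end{equation}
Both Einstein equations hold, and hence so does eq.~\eqref{KG}. Up to this point $A$ and $V$ have been arbitrary.

Consider now the model~\eqref{model}. Since $\bar U<U_\infty$, eq.~\eqref{iff} requires $(3-\epsilon)H^2<U_\infty$. Conversely, suppose that this holds on $[0,N_1]$. Choose $\varphi_f>0$ so that $\bar U(\varphi_f)$ exceeds the maximum of $(3-\epsilon)H^2$. Both $\varphi(N)$ and $\bar U(\varphi)$ are increasing, so $\bar U>(3-\epsilon)H^2$ along the solution of eq.~\eqref{recon}, and $\alpha>0$ there. By eq.~\eqref{omegalow} the velocity $\dd\varphi/\dd N$ is bounded, so the solution exists on all of $[0,N_1]$. Outside the interval traversed we continue $\alpha$ as any smooth, even and positive function. We have proved our main result:

\medskip\noindent
\emph{A history is an exact solution of the model~\eqref{model} for some smooth coefficient $\alpha(\phi)\geq0$ if and only if}
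\begin{equation}\label{main}
\boxed{\;(3-\epsilon)H^2<\frac{\lambda}{24\,\xi^2}\quad\text{for all }N\in[0,N_1]\,.\;}
\end{equation}

These solutions are attractors, by the Hamilton--Jacobi argument of Salopek and Bond~\cite{SB}. Let $\Pi=\omega\dot\varphi$ and regard $H$ as a function of $\varphi$. Then $\Pi=-2H'$ by eq.~\eqref{Friedmann}, and $\partial\rho/\partial\Pi=\dot\varphi$ because $\rho$ is the Legendre transform of $P$. Linearising $3H^2=\rho(\varphi,\Pi)$ at fixed $\varphi$ gives $6H\delta H=-2\dot\varphi\,\delta H'$. Hence
\begin{equation}
\delta H\propto a^{-3},\qquad\frac{\delta\Pi}{\Pi}=\frac{3\,\delta H}{\epsilon H}\propto\frac1{\epsilon Ha^3}\,.
\end{equation}
The relative perturbation of the momentum decays at least as fast as $a^{-2}$ whenever $\epsilon$ does not decrease in time.

\subsection{Bounds on the tensor-to-scalar ratio}

Eq.~\eqref{obs} gives $r\As=2H_*^2/\pi^2$. At leading order, the condition~\eqref{main} is therefore the ceiling
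\begin{equation}\label{ceiling}
r<r_{\max}\equiv\frac{\lambda}{36\pi^2\As\,\xi^2}\simeq1.3\times10^{6}\,\frac\lambda{\xi^2}\,.
\end{equation}
The ceiling is sharp. Take the slow-roll history of any canonical single-field model that satisfies eq.~\eqref{main}. Its Palatini realisation has the same scale factor, and so exactly the same tensor spectrum. Eqs.~\eqref{z} and~\eqref{omegalow} give
\begin{equation}
1-c_s^2\leq2z\leq\frac{2\epsilon}{3(2-\epsilon)}\left[\frac{U_\infty}{(3-\epsilon)H^2}-1\right]\lesssim\frac{r_{\max}}{48}\,,
\end{equation}
where the last step refers to CMB scales. For $r_{\max}\ll1$ the scalar spectra thus also agree at leading order, and every $r$ below the ceiling occurs with any slow-roll value of $n_s$. Since $\xi$ is free, the predictions of any canonical slow-roll model, including those of metric Higgs inflation, can be reproduced \emph{at every value of $\lambda$}.

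A large $r$ has a cost in field range, which we now compute in the spirit of the Lyth bound~\cite{Lyth}. Let $\ell=|\dd\ln\phi^2/\dd N|=2v\sqrt A/|\phi|$. Using $A^2/\phi^4=\lambda/(24\bar U)$ we find, for any $\xi\geq0$,
\begin{equation}\label{ell}
\ell^4=\frac{2\lambda v^4}{3\bar U}=\frac{8\lambda\epsilon^2}{3\omega^2\bar U}\,.
\end{equation}
Eq.~\eqref{master} with $\omega\leq1$ gives $\omega^2\bar U\leq(3-\epsilon)H^2$, and eq.~\eqref{omegalow} bounds $\omega^2\bar U$ from below. Hence
\begin{equation}\label{twosided}
\frac{8\lambda\epsilon^2}{3(3-\epsilon)H^2}\leq\ell^4\leq\frac{8\lambda\epsilon^2}{3(3-\epsilon)H^2}\,\frac{\bar U}{(3-\epsilon)H^2}\,.
\end{equation}
Suppose that $\epsilon$ does not decrease in time during the last $N$ $e$-folds. The field moves monotonically, and by eq.~\eqref{iff} it cannot cross zero. Integrating the lower bound gives the exact inequality
\begin{equation}\label{rangeexact}
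\left|\ln\frac{\phi_*^2}{\phi_f^2}\right|\geq N\left(\frac{8\lambda\epsilon_*^2}{9H_*^2}\right)^{1/4}.
\end{equation}
By eq.~\eqref{obs}, $\epsilon_*^2/H_*^2=r/(128\pi^2\As c_s^2)$, and $c_s\leq1$. We conclude that
\begin{equation}\label{range}
\boxed{\;r\leq\frac{144\pi^2\As}{\lambda N^4}\,\ln^4\frac{\phi_*^2}{\phi_f^2}\;}
\end{equation}
for every $\xi\geq0$ and every $\alpha(\phi)\geq0$.

The constant cannot be improved. Take $\epsilon=\epsilon_*$ except in a final interval of $\delta$ $e$-folds, in which $\epsilon$ rises to one. Choose $\xi$ so that $U_\infty=3H_*^2$, and realise this history through eq.~\eqref{recon}. Outside the final interval, the upper bound in eq.~\eqref{twosided} exceeds $8\lambda\epsilon_*^2/(9H_*^2)$ by at most a factor $e^{4\epsilon_*N}[1+\mathcal O(\epsilon_*)]$. Inside it, $\ell$ is bounded independently of $\delta$. As $\delta\to0$, eq.~\eqref{range} is therefore saturated up to a factor $1+\mathcal O(Nr)$.

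For example, $\lambda_H=0.01$, $N=55$ and $r=10^{-3}$ require $\phi$ to change by a factor of at least $e^{58}$. This concerns the Jordan-frame field. The Einstein-frame distance is only $\Delta\varphi\simeq\Delta\ln\phi/\sqrt\xi$.

\section{Slow-roll inflation}\label{s4}

\subsection{Accuracy of the approximation}

We turn to explicit couplings, with $\varphi>0$. Neglecting the acceleration and the quartic kinetic term gives $v=S$, where
\begin{equation}\label{S}
S\equiv D\frac{U'}U=s_1+s_2,\qquad s_1=\frac{\bar U'}{\bar U},\qquad s_2=-4\alpha'\bar U\,.
\end{equation}
Eqs.~\eqref{obs} and~\eqref{ell} then become
\begin{equation}\label{SR}
\As=\frac{\bar U}{12\pi^2S^2},\qquad r=\frac{8S^2}D,\qquad\lambda\,r\,D=144\pi^2\As\,\ell^4\,.
\end{equation}
At fixed $\lambda$ and $\As$, a large $r$ needs a large $\ell$, which a decreasing coefficient can supply through $s_2>0$.

For such coefficients the error of the approximation can be bounded explicitly. Let $n=\ln a$ and define
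\begin{equation}
y=-\frac{\omega\dot\varphi}H,\qquad Y=\frac SD,\qquad u=\frac yY\,,
\end{equation}
so that slow roll corresponds to $u=1$. Consider a region $\varphi\geq\varphi_1$ in which $s_1>0$, $s_2\geq0$ and
\begin{equation}\label{sigma}
S^2\leq\sigma,\qquad|DY'|\leq\sigma\,,
\end{equation}
for a smooth non-increasing function $\sigma(\varphi)\leq\frac14$. We claim that \emph{a solution with $0\leq u\leq1+\sigma$ at $n=0$, in particular one starting from rest, obeys}
\begin{equation}\label{band}
|u-1|\leq\sigma+e^{-3n}
\end{equation}
\emph{for as long as it stays in the region.}

To prove this, we write eq.~\eqref{KG} as
\begin{equation}\label{yeq}
\frac{\dd y}{\dd n}+(3-\epsilon)y=G\equiv\frac{\omega^2\bar U'-\frac14\alpha'\bar R^2}{H^2}\,.
\end{equation}
Put $\zeta=v^2/[6(2-\epsilon)]$. Eq.~\eqref{two} reads $4\omega\bar U=(1+\zeta)\bar R$. Together with $\omega=(1+z)/D$ and eq.~\eqref{z}, it gives
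\begin{equation}\label{G}
\frac GY=\left(3-2\epsilon+\frac{v^2}4\right)\frac{(1+\zeta)s_1+(1+\zeta)^{-1}s_2}{s_1+s_2}\,.
\end{equation}
For $u\geq0$ we also have
\begin{equation}\label{veps}
v=\frac{uS}{1+z},\qquad\epsilon=\frac{u^2S^2}{2D(1+z)}\,.
\end{equation}
Thus $v^2\leq u^2\sigma$ and $2\epsilon\leq u^2\sigma$. For $u\leq1+\sigma$ this implies $\epsilon<1$ and $\zeta<1$. The last factor in eq.~\eqref{G} lies between $(1+\zeta)^{-1}$ and $1+\zeta$, and $(3-2\epsilon)\zeta\leq v^2/4$. Hence $3-2\epsilon\leq G/Y\leq3-2\epsilon+\frac34v^2$. The equation for $u$ is
\begin{equation}
\frac{\dd u}{\dd n}=\frac GY-(3-\epsilon)u+\frac{u^2DY'}{1+z}\,,
\end{equation}
and it follows that
\begin{equation}
-u^2\sigma\leq\frac{\dd u}{\dd n}-3(1-u)+\epsilon(2-u)\leq\frac74u^2\sigma\,.
\end{equation}
At $u=0$ the derivative is positive, so $\varphi$ decreases and $\sigma$ does not decrease in time. At $u=1+\sigma$ it is negative, because $\frac74(1+\sigma)^2<3$. The band $0\leq u\leq1+\sigma$ is therefore preserved. For $u\leq1$ we have $\dd u/\dd n\geq3(1-u)-2\sigma$, which gives $1-u\leq e^{-3n}+\frac23\sigma$. This proves eq.~\eqref{band}.

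\subsection{The single logarithm}

Take $\alpha=\alpha_0+\beta_0\ln(\phi^2/\mu^2)$ as in~\cite{LT}, now with either sign of $\beta_0$ and any $\xi\geq0$. We work in the slow-roll approximation and assume $\alpha_*\geq0$. With $x=\phi^2$ and $q=-\lambda\beta_0x^2/(12A)$, eqs.~\eqref{S} and~\eqref{SR} give
\begin{equation}\label{logmodel}
\frac{\dd x}{\dd N}=8(1+q),\qquad\As=\frac{\lambda x^3}{4608\pi^2A(1+q)^2},\qquad1-n_s=\frac8x\left(2+\frac{1-q}A\right),
\end{equation}
in agreement with~\cite{LT}. The field rolls towards the origin for $q>-1$. On this branch $\ell=8(1+q)/x$ and
\begin{equation}\label{Nint}
N\leq\int_0^{x_*}\frac{\dd x}{8\,[1+q(x)]}\,.
\end{equation}

\noindent\textbf{Case (a):} $\beta_0\geq0$. Here $q$ is non-increasing in $x$, so eq.~\eqref{Nint} gives $N\ell_*\leq1$. By eq.~\eqref{SR},
\begin{equation}
r\leq\frac{144\pi^2\As}{\lambda N^4}\,.
\end{equation}
The right-hand side is the prediction for $\alpha=0$, apart from the small contribution of the endpoint to $N$. At fixed $\lambda$, $N$ and $\As$, a positive $\beta_0$ therefore does not enhance $r$.

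\medskip\noindent\textbf{Case (b):} $\beta_0<0$. For $x\leq x_*$ we have $q(x)\geq q_*(x/x_*)^2$, so
\begin{equation}
N\leq\frac{x_*}8\,h(q_*),\qquad N\ell_*\leq(1+q_*)\,h(q_*),\qquad h(q)\equiv\frac{\arctan\sqrt q}{\sqrt q}\,.
\end{equation}
The function $h$ is decreasing and $(1+q)h$ is increasing. If $q_*\geq1$, eq.~\eqref{logmodel} gives $N(1-n_s)\leq2h(q_*)$. For $N\geq50$ and $n_s\leq0.98$ this requires $h(q_*)\geq\frac12$, and so $\sqrt{q_*}<2.34$. Whether or not $q_*\geq1$, we then have $N\ell_*<3.23$, and eq.~\eqref{SR} gives $\lambda r<109\times144\pi^2\As/N^4$.

\medskip
Combining the two cases, \emph{for either sign of $\beta_0$ and every $\xi\geq0$,}
\begin{equation}\label{nogo}
\lambda\,r<5.3\times10^{-11}\qquad(N\geq50,\ n_s\leq0.98)\,.
\end{equation}
With a single logarithm, $r\sim10^{-4}$ is possible only for $\lambda\lesssim5\times10^{-7}$.

A negative $\beta_0$ does raise the spectral index. For $\xi x\gg1$, neglecting $x_f$, eq.~\eqref{logmodel} integrates to $1+q=e^{-\tau}$ with $\tau=2\lambda\beta_0N/(3\xi)$. Thus
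\begin{equation}\label{largexi}
n_s=1-\frac2N\,\frac\tau{1-e^{-\tau}},\qquad r=\frac2{\xi DN^2}\left(\frac\tau{e^\tau-1}\right)^2.
\end{equation}
For $\xi=10^5$, $\lambda=10^{-4}$, $\beta_0=10^7$, $D\simeq1$ and $N=50$ these formulas give $n_s=0.9530$ and $r=5.7\times10^{-9}$, reproducing the last row of table~2 of~\cite{LT}. For $\tau=-\ln2$ and $N=51$ they give $n_s=0.9728$.

For $\xi=0$ and $\beta_0<0$ the solution is $q=\tan^2\theta$, with $\theta=8N\sqrt{\lambda|\beta_0|/12}$, and
\begin{equation}\label{minimal}
n_s=1-\frac\theta N\left(3\cot\theta-\tan\theta\right),\qquad r=\frac{128(1+q)^2}{x\,(1+2q\,\alpha_*/|\beta_0|)}\,.
\end{equation}
With constant $\alpha$, the minimally coupled quartic model has $n_s=1-3/N$, which is too low~\cite{Tenkanen}. For $\theta=\pi/4$ and $N=57$ we find instead $n_s=0.972$, $\lambda=2.0\times10^{-12}$ and $\beta_0=-1.8\times10^7$. The bound $r<0.034$ holds for $\alpha_*\geq13|\beta_0|$, and $\alpha_*=10^9$ gives $r=0.008$. This case was set aside in~\cite{LT} because $\lambda\alpha\phi^4$ is large. By eq.~\eqref{z}, however, the quartic kinetic term is controlled by $z\lesssim S^2/12\simeq0.009$, so it remains small at the pivot scale.

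\subsection{The resummed logarithm}

By eq.~\eqref{range}, a large $r$ at large $\lambda$ requires $\ln\phi^2$ to change by a hundred or more. Over such a range higher powers of the logarithm can matter, and we consider
\begin{equation}\label{resummed}
\alpha(\phi)=\alpha_0\left(1+\frac\gamma pL\right)^{-p},\qquad L=\ln(1+\xi\phi^2)\,,
\end{equation}
with positive constants $\alpha_0$, $\gamma$ and $p$. This is the form taken by a power of an asymptotically free one-loop coupling, although we adopt it as an ansatz. It is smooth, positive and bounded. For $\xi\phi^2\gg1$ and $\gamma L\ll1$ it reduces to the single logarithm, with $\beta_0=-\gamma\alpha_0$ and $\mu^2=1/\xi$.

We have $\bar U=U_\infty(1-e^{-L})^2$ and $L'=2\sqrt{\xi(1-e^{-L})}$. Dropping terms of order $e^{-L}$, and writing $\tilde L=L+p/\gamma$ and $b=4\alpha U_\infty\propto\tilde L^{-p}$, we obtain
\begin{equation}
D=1+b,\qquad S=-b'=\frac{2\sqrt\xi\,p\,b}{\tilde L},\qquad\ell=\frac{\dd\tilde L}{\dd N}=\frac{4\xi p\,b}{\tilde L}\,.
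\end{equation}
The function of the field
\begin{equation}\label{Nhat}
\hat N\equiv\frac{\tilde L}{(p+2)\,\ell}\propto\tilde L^{p+2}
\end{equation}
obeys $\dd\hat N/\dd N=1$, and $S^2=pb/[(p+2)\hat N]$. The slow-roll parameter $S^2/(2D)$ reaches one at $\hat N<\frac12$, so we identify $\hat N$ with $N$ at the pivot scale. Since $\As\propto S^{-2}\propto\tilde L^{2p+2}$, eq.~\eqref{SR} gives
\begin{equation}\label{pred}
n_s=1-\frac{2(p+1)}{(p+2)N},\qquad r=\frac{8p}{(p+2)N}\,\frac{b_*}{1+b_*},\qquad\As=\frac{(p+2)N}{48\pi^2p\,\alpha_*}\,.
\end{equation}
The running is $\dd n_s/\dd\ln k=-(1-n_s)/N$. The tilt is that of the polynomial attractors~\cite{KL}. For $p=2$ it is $1-3/(2N)$, which also arises in the Palatini formulation from a derivative coupling~\cite{NMDC} or a linear potential~\cite{DK}. Here it comes from the $R^2$ coefficient alone. Note also that $r=r_{\max}/(1+b_*)$, so the ceiling~\eqref{ceiling} is nearly attained for $b_*\ll1$.

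The parameters follow algebraically from the observables. Eq.~\eqref{pred} fixes $b_*$ and $\alpha_*$. For a given $\lambda$, the relation $U_\infty=b_*/(4\alpha_*)$ fixes $\xi$ and eq.~\eqref{SR} fixes $\ell_*$. Eqs.~\eqref{Nhat} and~\eqref{resummed} then give $L_*$ and $\alpha_0$. Table~\ref{tab} lists three examples with $\gamma=0.1$, the ratio $|\beta_0|/\alpha_0$ used in~\cite{LT}. At the same $\lambda$ and $N\geq50$, a constant coefficient gives $r\leq8\times10^{-12}$. The enhancement is thus seven to nine orders of magnitude.

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c||c|c|c||}
\hline
$r$ & $\xi$ & $\alpha_0$ & $b_*$ & $L_*$ & $\varphi_*$\\
\hline\hline
$10^{-4}$ & $2.8\times10^4$ & $1.9\times10^{10}$ & $0.0014$ & $242$ & $0.72$\\
$10^{-3}$ & $8.9\times10^3$ & $6.0\times10^{10}$ & $0.014$ & $447$ & $2.4$\\
$10^{-2}$ & $2.6\times10^3$ & $2.0\times10^{11}$ & $0.16$ & $840$ & $8.2$\\
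\hline
\end{tabular}
\caption{Values obtained by substitution in the closed formulas, for $p=2$, $\gamma=0.1$, $\lambda=0.06$ (that is, $\lambda_H=0.01$) and $N=55$. In every row $n_s=0.9727$, $\dd n_s/\dd\ln k=-5\times10^{-4}$ and $\alpha_*=1.1\times10^8$.}
\label{tab}
\end{table}

We finally apply the error bound~\eqref{band}. For $p=2$,
\begin{equation}
S^2=\frac b{2\hat N},\qquad DY'=-b''+\frac{b'^2}{1+b}=-\frac3{4\hat N}+\frac b{2\hat N(1+b)}\,.
\end{equation}
For $\hat N\geq4$, all three examples have $b<0.6$ and $L>110$, so the terms of order $e^{-L}$ are negligible and eq.~\eqref{sigma} holds with $\sigma=1/\hat N$. Once the transient has decayed, the exact solution has $|u-1|<0.02$ at $\hat N=55$. By eqs.~\eqref{veps} and~\eqref{rhoU}, its $\epsilon$ and $H^2$ are then within $4\%$ of the slow-roll values. The bound does not cover the last four $e$-folds, which affect only the relation between $\hat N$ and $N$. An error of one $e$-fold changes $n_s$ by $5\times10^{-4}$, so we expect the predicted tilt to be accurate to about $10^{-3}$.

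\section{Reheating}\label{s5}

We first show that inflation ends for every initial condition, for any smooth and even $\alpha\geq0$ that is non-increasing in $|\phi|$. This includes eq.~\eqref{resummed}. Since $\rho$ does not increase and $D$ is bounded, $\dot\varphi$ is bounded and the solutions exist for all later times.

Suppose that $\epsilon<1$ from some time on. Then $\dot H>-H^2$, so $H$ stays positive and $n\to\infty$. By eq.~\eqref{iff}, $\bar U>2H^2$. The field therefore never vanishes, and we may take $\varphi>0$. We also have $\omega_0\leq\omega\leq1$, with $\omega_0=[1+4\alpha(0)U_\infty]^{-1}$. In eq.~\eqref{yeq},
\begin{equation}
G\geq2\omega_0^2\,\frac{\bar U'}{\bar U}=\frac{16\,\omega_0^2\sqrt\xi}{\sinh(2\sqrt\xi\,\varphi)}>0\,.
\end{equation}
While $y<0$, its magnitude decays at least as fast as $e^{-2n}$, and once $y\geq0$ it stays so. Since $\dd\varphi/\dd n=-y/\omega$, the field is bounded above, and $G\geq G_0$ for a constant $G_0>0$. Eq.~\eqref{yeq} then gives $y>G_0/4$ at late times, and the field reaches zero in finitely many $e$-folds. This is a contradiction, so $\epsilon$ reaches one.

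At that moment eq.~\eqref{rhoU} gives $\frac32U_f\leq\rho_f\leq2U_f$, for any coefficient (see~\cite{GL,Lahanas} for constant $\alpha$). Let reheating last $N_{\rm R}$ $e$-folds with mean state parameter $w_{\rm R}$. For the pivot scale $0.05\,\mathrm{Mpc}^{-1}$ and about a hundred relativistic species, the standard matching~\cite{LL,Cook} gives
\begin{align}
N&=61.6-\frac14\ln\frac{2\rho_f}{3H_*^4}-\frac{1-3w_{\rm R}}4N_{\rm R}\nonumber\\
&=56.8+\frac14\ln r+\frac12\ln\frac{H_*}{H_f}-\frac{1-3w_{\rm R}}4N_{\rm R}\,.
\end{align}
For the examples of table~\ref{tab}, the slow-roll estimate of the endpoint is $b_f\simeq0.08$, $0.39$ and $2.8$. The term $\frac12\ln(H_*/H_f)\simeq\frac14\ln[(1+b_f)/(1+b_*)]$ is then at most $0.3$. If reheating is instantaneous or radiation-like, we find $54.5\lesssim N\lesssim56$, consistent with the value used in the table, and $n_s\simeq0.973$. This agrees with the CMB and DESI value, and lies $1.4\sigma$ above the value from the CMB alone. Finally, $\rho_f<3H_*^2$ limits the reheating temperature to
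\begin{equation}
T_{\rm R}<\left(\frac{90H_*^2}{\pi^2g_{\rm R}}\right)^{1/4}\simeq2.4\times10^{15}\left(\frac r{10^{-3}}\right)^{1/4}\mathrm{GeV}
\end{equation}
for the Standard Model value $g_{\rm R}=106.75$.

\section{Concluding remarks}\label{s6}

We have characterised the inflationary histories that a non-negative coefficient $\alpha(\phi)$ can produce in Palatini Higgs-like inflation. The only restriction is eq.~\eqref{main}, and every history that obeys it is realised exactly, without ghost or gradient instabilities. The small value of $r$ usually associated with this model therefore depends on the form assumed for the $R^2$ coefficient. What holds for every coefficient is the ceiling~\eqref{ceiling} and, when $\epsilon$ does not decrease in time, the field-range bound~\eqref{range}. Both are sharp.

These results settle the enhancement suggested in~\cite{LT}. A logarithm that grows with the field does not raise $r$ at fixed $\lambda$. One that decreases can raise $n_s$ to the observed value, even for minimal coupling, but it remains subject to eq.~\eqref{nogo}. The resummed coupling~\eqref{resummed} gives $n_s\simeq0.973$ and $r$ from $10^{-4}$ to $10^{-2}$ for $\lambda_H=0.01$, with a controlled slow-roll phase and an end to inflation for all homogeneous initial data.

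Our analysis concerns the classical action~\eqref{action}. We have not derived eq.~\eqref{resummed} from a quantum theory, and we have kept $\lambda$ and $\xi$ constant over a very large range of $\phi$. A running of these couplings would change the predictions~\eqref{pred}. The criterion~\eqref{iff} and the construction~\eqref{recon} hold for arbitrary $A$ and $V$, and apply to that case without change.

\end{document}
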